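\documentclass[prb,amsmath,amssymb]{revtex4}
\usepackage{bm}
\begin{document}

\title{Entropy in Quantum Transport Theory to All Orders in the Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nonequilibrium entropy current of interacting bosons or fermions is
constructed for an arbitrary $\Phi$-derivable approximation, with the memory
corrections to the collision integral retained. It is the sum of the known
one-particle expression and a memory part, given by one explicit rule for all
skeleton diagrams. We prove that the sum equals the thermodynamic entropy in
equilibrium at every order. We also prove a balance equation, valid at any
distance from equilibrium, in which the remaining memory term is quadratic in
the deviation from local equilibrium. Such a construction was previously
available for the triangle diagram near local equilibrium. It follows that weak
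gradients preserve the $H$-theorem wherever the local entropy production has a
quadratic lower bound. For the infinite ladder and ring sums we prove the
$H$-theorem with memory at any coupling, under an explicit condition on the
gradients. The one-particle expression alone, which has been put forward as
exact, fails at third order. No other formula of its kind can succeed: we give
two systems with the same Green's function and self-energy at the same
temperature but different entropies.
\end{abstract}

\maketitle

\section{Introduction}

An entropy for interacting particles out of equilibrium has to pass two tests.
It should be produced, and never destroyed, by the transport equation. It
should also reduce in equilibrium to $-\partial\Omega/\partial T$, with
$\Omega$ the thermodynamic potential of the same theory. Boltzmann's entropy
passes both for a dilute gas. Here we study what replaces it when interactions
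are included to all orders.

The natural framework is the $\Phi$-derivable approximation~\cite{LW60,Baym62}
to the Kadanoff-Baym equations,~\cite{KB62} expanded to first order in
gradients. Ivanov, Knoll and Voskresensky~\cite{IKV00} obtained in this
framework an entropy current $s_0^\mu$ built from the Green's function and the
self-energy. Kita~\cite{Kita06} derived it for a general two-body potential and
proved the $H$-theorem at second order in the interaction. Beyond second order
there are two difficulties.

The first concerns equilibrium, where the entropy density has the form
$s_0+s'$. The remainder $s'$ vanishes for diagrams with at most two
vertices.~\cite{VB98,IKV00} Carneiro and Pethick~\cite{CP75} traced it at
higher orders to vanishing energy denominators. Kita argued instead that $s'$
is always zero, so that $s_0$ is exact.~\cite{Kita99,Kita06,Kita10} Nishiyama
and Ohnishi~\cite{NO10} met the same question in the $O(N)$ model and found the
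answer to depend on a regularization.

The second concerns dynamics. A self-energy with internal vertices has gradient
corrections of its own, called memory corrections. They are discarded in
ref.~\onlinecite{Kita06}, although they are needed for exact conservation
laws.~\cite{KIV01} Ivanov {\em et al}.~\cite{IKV00} evaluated their effect on
entropy for the triangle diagram of a contact interaction. Near local
equilibrium they found an additional current that reproduces the
Carneiro-Pethick term. To our knowledge this calculation has not been extended
to general diagrams or to states far from equilibrium. The $H$-theorem of
ref.~\onlinecite{NO10} omits memory. That of Morawetz~\cite{Morawetz17}
includes collision delays, but concerns binary collisions of quasiparticles.

We have three aims. The first is to construct the memory entropy $s_{\rm m}^\mu$
for every skeleton diagram and a general two-body potential. It is given by
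eq.~(\ref{sm}), and the total current obeys eq.~(\ref{balance}). The second is
to prove that $s_{\rm m}=s'$ in equilibrium at all orders. No regularization of
energy denominators is involved. The third is to prove $H$-theorems with memory
included. For a general $\Phi$ we reduce the question to the local collision
integral. For the ladder and ring sums no hypothesis on the local part is
needed.

Several ingredients come from earlier work. Gradient rules for general diagrams
are due to Knoll {\em et al}.,~\cite{KIV01} and the displacements that appear
below are off-shell analogues of the collision shifts of \v{S}pi\v{c}ka
{\em et al}.~\cite{SLM98} The use of unitarity in an $H$-theorem goes back to
Stueckelberg.~\cite{Stueckelberg52} Glorioso and Liu~\cite{GL16} derived an
entropy current from unitarity and a reflection symmetry in effective theories
near local equilibrium. Our argument is of a similar type, but it applies to
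microscopic diagrams with an arbitrary distribution function.

Section~\ref{sec:skel} sets up the diagrams and proves three identities for
them. Section~\ref{sec:grad} gives the transport equation and its memory term.
The results on entropy are derived in \S\ref{sec:ent} and summarized in
\S\ref{sec:sum}. Appendix~\ref{app:bound} contains an estimate used for the
$H$-theorem. Appendix~\ref{app:nogo} shows that the Green's function and the
self-energy do not determine the entropy.

\section{\label{sec:skel}Skeleton expansion}

\subsection{Green's functions and the functional $\Phi$}

We consider identical particles of mass $m$ in the normal phase, with an
external potential $U$ and a real interaction $V({\bm r})=V(-{\bm r})$. Upper
signs refer to bosons and lower signs to fermions, and $\hbar=k_{\rm B}=1$. We
write $X=(t,{\bm r})$, $p=(\varepsilon,{\bm p})$ and
$\int_p=\int{\rm d}^3p\,{\rm d}\varepsilon/(2\pi)^4$. For a space-time vector
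$y$ we put $y\cdot p=y^0\varepsilon-{\bm y}\cdot{\bm p}$ and
$y\cdot\partial=y^0\partial_t+{\bm y}\cdot{\bm\nabla}$. A spin degeneracy only
adds a sum to $\int_p$ and changes real coefficients of diagrams.

The state is described by the positive Wigner functions $G^<=A\phi$ and
$G^>=A(1\pm\phi)$, where $A$ is the spectral function and $\phi$ the
distribution function. A central quantity is
\begin{equation}
x(X,p)\equiv\ln\frac{G^>}{G^<}=\ln\frac{1\pm\phi}{\phi}.
\end{equation}
Local equilibrium means that $x$ has the affine form
\begin{equation}
x_0=b(X)\cdot p-a(X).
\label{x0}
\end{equation}
Let $G_{ij}$ be the Keldysh matrix, with branch $1$ running forward and branch
$2$ backward, and put $g_{ij}=iG_{ij}$. In terms of the relative coordinate
$y$, with $g(X,y)=\int_p{\rm e}^{-iy\cdot p}g(X,p)$, we have
\begin{equation}
g_{12}=\pm G^<,\quad g_{21}=G^>,\quad
g_{11}=\theta(y^0)g_{21}+\theta(-y^0)g_{12},\quad
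g_{22}=\theta(y^0)g_{12}+\theta(-y^0)g_{21}.
\label{g}
\end{equation}

The functional $\Phi$ is a sum of closed skeleton diagrams, that is, diagrams
that stay connected when any two particle lines are removed. A diagram of order
$n$ has $n$ interactions and $2n$ particle lines. Each interaction carries a
branch label and gives a factor $-iV$ on branch $1$ and $+iV$ on branch $2$. A
line running from branch $j$ to branch $i$ gives $g_{ij}$. There is also a real
symmetry and loop factor. We require that a diagram and the one obtained by
reversing all its arrows enter with the same coefficient. This is the usual
reality condition, and it holds at each order of the exact theory.

The self-energy is defined by varying the four components independently:
\begin{equation}
\delta\Phi=\int{\rm d}^4X\int_p\bigl[\Sigma^>\delta G^<+\Sigma^<\delta G^>
\pm\Sigma_{11}\delta G_{11}\pm\Sigma_{22}\delta G_{22}\bigr].
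\label{dPhi}
\end{equation}
These are the conventions of ref.~\onlinecite{Kita06}, with
$\Sigma_{12}=\mp i\Sigma^<$ and $\Sigma_{21}=-i\Sigma^>$. The width is
$\Gamma=\Sigma^>\mp\Sigma^<=-2\,{\rm Im}\Sigma^{\rm R}$.

We work diagram by diagram and assume that the integrals written converge. A
sufficient condition is that $(1+|{\bm r}|)V$ is integrable, that $G^<+G^>$ is
a Schwartz function of $p$, and that $x$ has polynomially bounded derivatives,
all depending smoothly on $X$. Physically this means finite widths and an
ultraviolet cutoff. The diagrammatic identities below hold for any such $G$,
whether or not it solves the Dyson equation or obeys the sum rule.

\subsection{Local diagrams}

Evaluate all lines of a diagram at the same argument $X$, and integrate over
the positions of all its points but one. We denote by $\langle W\rangle$ the
result of inserting a factor $W$, summed over labelings and over the diagrams
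of $\Phi$ with $n\geq2$. First-order diagrams do not contribute to
$\Sigma^\lessgtr$ and are left out of the bracket.

The factor $W$ is made of position factors and line operations. There are two
line operations. The operation $u_l$ multiplies the Wigner transform of line
$l$ by a function $u(X,p)$, and $\partial_l$ differentiates line $l$ with
respect to $X$. Line operations act first, from right to left, and position
factors multiply the result. Thus
$\partial\langle W\rangle=\langle\sum_l\partial_lW\rangle$.

A line is called {\em cut} if its ends lie on different branches. We put
$\eta_l=1$ for a line $g_{12}$, $\eta_l=-1$ for a line $g_{21}$, and $\eta_l=0$
otherwise. Particle conservation gives $\sum_l\eta_l=0$, so the number of cut
lines is even. We also put $\nu_l=1$ for $g_{11}$, $\nu_l=-1$ for $g_{22}$, and
$\nu_l=0$ for a cut line.

Let $z_l$ be the space-time midpoint of line $l$. Let $\bar z$ be the mean of
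$z_l$ over all lines, and $z_{\rm c}$ its mean over the cut lines. For the two
labelings without cut lines we set $z_{\rm c}=\bar z$ and $\nu_l=0$. Finally we
define
\begin{equation}
\zeta_l\equiv z_l-z_{\rm c},\qquad
P\equiv\sum_l\zeta_l\cdot\partial_l,\qquad
\hat u\equiv\sum_l\eta_lu_l .
\end{equation}

\subsection{Three identities}

The first identity expresses causality.~\cite{Veltman63} By eq.~(\ref{g}), no
line depends on the label of the interaction with the latest time. This remains
true if a line is differentiated with respect to $X$. The two values of that
label come with opposite signs. Since $z_l-\bar z$ does not depend on the
labels, we obtain $\langle\sum_l(z_l-\bar z)\cdot\partial_l\rangle=0$, or
\begin{equation}
\langle P\rangle=-\partial_\mu\langle(z_{\rm c}-\bar z)^\mu\rangle .
\label{I1}
\end{equation}

The second is a reflection symmetry. For $0\leq\alpha\leq1$ define
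\begin{equation}
w(\alpha)\equiv\langle{\rm e}^{\alpha\hat x}\rangle,\qquad
f(\alpha)\equiv\langle P{\rm e}^{\alpha\hat x}\rangle .
\end{equation}
The factor ${\rm e}^{\alpha\hat x}$ leaves $g_{11}$ and $g_{22}$ unchanged and
replaces the cut lines by
\[
g_{12}^{\alpha}=\pm(G^<)^{1-\alpha}(G^>)^{\alpha},\qquad
g_{21}^{\alpha}=(G^<)^{\alpha}(G^>)^{1-\alpha}=\pm g_{12}^{1-\alpha}.
\]
Now reverse all arrows and invert all space-time positions, keeping the labels.
The interactions are unchanged, each line keeps its relative coordinate, and
$\zeta_l$ changes sign. The two Keldysh indices of each line are exchanged.
This amounts to $\alpha\to1-\alpha$, because the sign $\pm$ occurs an even
number of times. Hence
\begin{equation}
w(1-\alpha)=w(\alpha),\qquad f(1-\alpha)=-f(\alpha).
\label{I2}
\end{equation}

The third expresses conservation of energy and momentum. Let $x_0$ be affine as
in eq.~(\ref{x0}), and fix a labeling with cut lines. The constant $a$ drops
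out of $\hat x_0$. Multiplication of a line by $b\cdot p$ is the derivative
$ib^\mu\partial/\partial y^\mu$. The end on branch $1$ enters $y$ with the sign
$\eta_l$. Therefore $\hat x_0$ acts on the product of lines and interactions as
$i$ times the derivative along $b$ under a rigid translation of all points on
branch $1$. We keep a point of branch $2$ fixed and integrate by parts. Under a
translation by $d$, the midpoints of the cut lines and $z_{\rm c}$ move by
$d/2$, so that $\zeta_l$ changes by $\nu_ld/2$. For any product $B$ of line
operations we thus find
\begin{equation}
\langle\hat x_0B\rangle=0,\qquad
\langle\zeta_l^\mu\hat x_0B\rangle=-\frac i2\,b^\mu\langle\nu_lB\rangle .
\label{I3}
\end{equation}
These relations hold for each labeling separately, and trivially so when there
is no cut line.

\section{\label{sec:grad}Gradient expansion}

\subsection{Transport equation}

To first order in gradients, and in the form of Botermans and
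Malfliet,~\cite{BM90} the Dyson equation reads~\cite{IKV00,Kita06}
\begin{equation}
G^{\rm R}=\frac1{M+i\Gamma/2},\qquad
\{M,A\phi\}-\{\Gamma\phi,{\rm Re}G^{\rm R}\}
={\cal C}\equiv\Sigma^<G^>-\Sigma^>G^< .
\label{transport}
\end{equation}
Here $M=\varepsilon-{\bm p}^2/2m-U-{\rm Re}\Sigma^{\rm R}$,
$A=-2\,{\rm Im}G^{\rm R}$, and
\[
\{F,H\}=\partial_\varepsilon F\,\partial_tH-\partial_tF\,\partial_\varepsilon H
+\partial_{\bm r}F\cdot\partial_{\bm p}H-\partial_{\bm p}F\cdot\partial_{\bm r}H .
\]
Put $\sigma=-\phi\ln|\phi|\pm(1\pm\phi)\ln|1\pm\phi|$, so that
${\rm d}\sigma=x\,{\rm d}\phi$. The first equation of (\ref{transport}) gives
$\{M,A\}=\{\Gamma,{\rm Re}G^{\rm R}\}$. Multiplying the second by $x$ therefore
replaces $\phi$ by $\sigma$ on its left-hand side. Integration over $p$ yields
the known relation~\cite{IKV00,Kita06}
\begin{equation}
\partial_\mu s_0^\mu=\int_px\,{\cal C},\qquad
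s_0^\mu=\int_p\sigma\left(A\frac{\partial M}{\partial p_\mu}
+\Gamma\frac{\partial{\rm Re}G^{\rm R}}{\partial p_\mu}\right),
\label{s0}
\end{equation}
with $\partial/\partial p_\mu=(\partial_\varepsilon,-\partial_{\bm p})$. We
write entropy densities without the superscript $\mu=0$.

\subsection{Memory term}

We expand ${\cal C}={\cal C}_{\rm loc}+{\cal C}_{\rm mem}$ to first order. The
local part vanishes in local equilibrium, whereas the memory part in general
does not. The latter is thus of the same order as the left-hand side of the
transport equation.

Take $\delta G^<=uG^<$, $\delta G^>=-uG^>$ and
$\delta G_{11}=\delta G_{22}=0$ in eq.~(\ref{dPhi}). The integrand at $X$ is
then $-\int_pu\,{\cal C}$. In each of its terms the varied line $l$ has
midpoint $X$, and another line $l'$ has midpoint $X+z_{l'}-z_l$. Taylor
expansion gives
\[
\int_pu\,{\cal C}_{\rm loc}=-\langle\hat u\rangle,\qquad
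\int_pu\,{\cal C}_{\rm mem}
=-\Bigl\langle\sum_{l,l'}(\zeta_{l'}-\zeta_l)\cdot\partial_{l'}\,\eta_lu_l\Bigr\rangle .
\]
The terms $l'=l$ may be included because their coefficient is zero. Separating
$\zeta_{l'}$ from $\zeta_l$, we obtain
\begin{equation}
\int_pu\,{\cal C}_{\rm mem}=-\langle P\hat u\rangle
+\partial_\mu\Bigl\langle\sum_l\zeta_l^\mu\eta_lu_l\Bigr\rangle .
\label{master}
\end{equation}

\section{\label{sec:ent}Entropy}

\subsection{Memory entropy and the balance equation}

Write $x=x_0+h$, where $x_0$ is any local equilibrium (\ref{x0}) and $h$ is
bounded but need not be small. Integrating eq.~(\ref{I3}) with respect to the
exponent gives
\[
\langle{\rm e}^{\alpha\hat x_0}B\rangle=\langle B\rangle,\qquad
\langle\zeta_l{\rm e}^{\alpha\hat x_0}B\rangle
=\bigl\langle(\zeta_l-\tfrac i2\alpha\nu_lb)B\bigr\rangle .
\]
We also have $P{\rm e}^{\alpha\hat x}={\rm e}^{\alpha\hat x}
[P+\alpha\sum_l\eta_l\zeta_l\cdot(\partial x)_l]$. Since $\eta_l\nu_l=0$, it
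follows that
\begin{equation}
w(\alpha)=\langle{\rm e}^{\alpha\hat h}\rangle,\qquad
f(\alpha)=\langle{\rm e}^{\alpha\hat h}(P+\alpha Q)\rangle,\qquad
Q\equiv\sum_l\Bigl[\eta_l\zeta_l\cdot(\partial x)_l
-\frac i2\nu_l\,b\cdot\partial_l\Bigr].
\label{wf}
\end{equation}

The local part of $\int_px\,{\cal C}$ is $-w'(0)$. By eq.~(\ref{I2}) this
equals $[w'(1)-w'(0)]/2$, so that
\begin{equation}
R_{\rm loc}\equiv\int_px\,{\cal C}_{\rm loc}
=\tfrac12\bigl\langle\hat h({\rm e}^{\hat h}-1)\bigr\rangle .
\label{Rloc}
\end{equation}
This is the multiparticle production formula of ref.~\onlinecite{IKV00}.

The memory part (\ref{master}) contains $\langle P\hat x\rangle=f'(0)$.
Equation (\ref{I2}) gives $f(1)=-f(0)$ and $f'(1)=f'(0)$. Hence
\begin{equation}
f'(0)+2f(0)=\frac{f'(0)+f'(1)}2-f(1)+f(0)
=\frac12\int_0^1\alpha(1-\alpha)f'''(\alpha)\,{\rm d}\alpha
\equiv-R_{\rm mem},
\label{trap}
\end{equation}
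where the second equality is checked by two partial integrations. The term
$f(0)=\langle P\rangle$ is a divergence by eq.~(\ref{I1}). Equation
(\ref{master}) with $u=x$ therefore becomes
\begin{equation}
\int_px\,{\cal C}_{\rm mem}=R_{\rm mem}-\partial_\mu s_{\rm m}^\mu,
\label{split}
\end{equation}
with
\begin{equation}
s_{\rm m}^\mu\equiv\Bigl\langle2(z_{\rm c}-\bar z)^\mu
+\sum_l(z_{\rm c}-z_l)^\mu\,\eta_lx_l\Bigr\rangle .
\label{sm}
\end{equation}
Substituting eq.~(\ref{wf}) into the second expression of eq.~(\ref{trap})
gives
\begin{equation}
R_{\rm mem}=-\bigl\langle k(\hat h)P+k'(\hat h)Q\bigr\rangle,\qquad
k(\xi)\equiv\frac\xi2({\rm e}^\xi+1)-{\rm e}^\xi+1=\frac{\xi^3}{12}+\cdots .
\label{Rmem}
\end{equation}
Combining eqs.~(\ref{s0}), (\ref{Rloc}) and (\ref{split}), we reach the first
main result.

{\em Balance equation}: For every $\Phi$, the solutions of
eq.~(\ref{transport}) with memory corrections satisfy
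\begin{equation}
\partial_\mu(s_0^\mu+s_{\rm m}^\mu)=R_{\rm loc}+R_{\rm mem}.
\label{balance}
\end{equation}
Both terms on the right contain the factor $\hat h^2$, and $R_{\rm mem}$
contains one gradient in addition.

No expansion in $h$ has been made. The current (\ref{sm}) depends only on
$G^\lessgtr$ at the point $X$, and not on the choice of $x_0$. It is real,
because complex conjugation is undone by reversing the arrows and exchanging
the branches, which preserves $\eta_l$ and $z_l$. For $n=2$ all midpoints have
the same time, so the density $s_{\rm m}$ begins at third order.

In local equilibrium eq.~(\ref{split}) reduces to
\begin{equation}
\int_px\,{\cal C}_{\rm mem}=-\partial_\mu s_{\rm m}^\mu\qquad(h=0).
\label{le}
\end{equation}
This property determines $s_{\rm m}^\mu$ on such states. Indeed, the difference
of two local currents obeying it has zero divergence for every dependence of
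the state on $X$. Letting the state depend on one coordinate shows that each
component is a constant, and this constant is zero if both currents vanish as
$G\to0$.

\subsection{Equilibrium limit}

We next compare $s_0+s_{\rm m}$ with thermodynamics. Consider uniform states
with $x=(\varepsilon-\mu)/T$. We fix the chemical potential $\mu$ and treat $A$
and $T$ as independent variables.

Two standard facts will be used.~\cite{LW60,Baym62,KB62,SvL13} First, the local
real-time self-energy of such a state is, order by order, the analytic
continuation of the Matsubara self-energy, and $\Sigma^<=\Gamma\phi$. Second,
the thermodynamic potential per volume is the stationary value with respect to
$A$ of
\begin{equation}
\Omega=2\int_p\phi\,{\rm Im}\bigl[\ln(-1/G^{\rm R})+\Sigma^{\rm R}G^{\rm R}\bigr]
+\Phi_{\rm eq}[A,T].
\label{LW}
\end{equation}
In the first term $\Sigma^{\rm R}$ is expressed through $G^{\rm R}$ by the
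Dyson equation. The second term is the Matsubara sum of the same diagrams. At
fixed $T$ it obeys
$\delta\Phi_{\rm eq}=-2\int_p\phi\,{\rm Im}(\Sigma^{\rm R}\delta G^{\rm R})$.

By stationarity we may differentiate eq.~(\ref{LW}) at fixed $A$:
\begin{equation}
-\frac{\partial\Omega}{\partial T}
=\int_p\frac{\partial\phi}{\partial T}
\bigl[\Gamma\,{\rm Re}G^{\rm R}-2\,{\rm Im}\ln(-1/G^{\rm R})\bigr]+s',\qquad
s'\equiv\int_p\frac{\partial\phi}{\partial T}A\,{\rm Re}\Sigma^{\rm R}
-\frac{\partial\Phi_{\rm eq}}{\partial T}\Big|_A .
\label{sprime}
\end{equation}
With $\partial_T\phi=-\partial_\varepsilon\sigma$ and a partial integration,
the first integral becomes $s_0$. This is the decomposition mentioned in the
Introduction. First-order diagrams depend on $T$ only through $G^<=A\phi$ and
give $s'=0$. From now on we consider the part of $\Phi$ of one order $n\geq2$.

Introduce the differential form
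\begin{equation}
\vartheta\equiv\int_p\bigl({\rm Re}\Sigma^{\rm R}\,{\rm d}G^<
+\Sigma^<\,{\rm d}\,{\rm Re}G^{\rm R}\bigr).
\end{equation}
The variation of $\Phi_{\rm eq}$ at fixed $T$ and the definition of $s'$
combine into
\begin{equation}
{\rm d}\Phi_{\rm eq}=\vartheta-s'\,{\rm d}T .
\label{dM}
\end{equation}
We now derive a relation of the same form from the real-time diagrams.

Let $A$ and $T$ follow an arbitrary smooth path in time, and denote by
$\vartheta_t$ the form $\vartheta$ with ${\rm d}$ replaced by $\partial_t$. We
apply eq.~(\ref{master}) to $u=\varepsilon-\mu$. This $u$ does not depend on
time, so $\hat u$ commutes with $P$, and eq.~(\ref{I3}) gives
\[
\langle P\hat u\rangle=-\frac i2\Bigl\langle\sum_l\nu_l\partial_{l0}\Bigr\rangle .
\]
Let $\Phi_j$ be the local value of the labeling with all interactions on branch
$j$. By eq.~(\ref{dPhi}),
\[
\Bigl\langle\sum_l\nu_l\partial_{l0}\Bigr\rangle
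=\pm\int_p(\Sigma_{11}\partial_tG_{11}-\Sigma_{22}\partial_tG_{22})
-\partial_t(\Phi_1-\Phi_2).
\]
The last term removes the two labelings for which we set $\nu_l=0$. We have
$G_{11}-G_{22}=2\,{\rm Re}G^{\rm R}$ and $G_{11}+G_{22}=-i(A\pm2G^<)$, and the
same relations hold for $\Sigma$ with $\Gamma$ in place of $A$. Moreover
\[
\int_p({\rm Re}\Sigma^{\rm R}\partial_tA+\Gamma\partial_t{\rm Re}G^{\rm R})
=-2\,{\rm Im}\int_p\Sigma^{\rm R}\partial_tG^{\rm R}=0,
\]
since both factors are retarded. The integral with the sign $\pm$ thus equals
$-2i\vartheta_t$, and we obtain
\begin{equation}
\int_p(\varepsilon-\mu)\,{\cal C}_{\rm mem}=\vartheta_t-\partial_tE,\qquad
E\equiv\frac i2(\Phi_1-\Phi_2)-\Bigl\langle\sum_l\zeta_l^0\eta_lu_l\Bigr\rangle .
\label{energy}
\end{equation}
This is a version of the energy identity of refs.~\onlinecite{KIV01} and
\onlinecite{IKV03}.

On the other hand $\varepsilon-\mu=Tx$, so by eq.~(\ref{le}) the left-hand side
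of eq.~(\ref{energy}) is $-T\partial_ts_{\rm m}$. As the path is arbitrary,
\[
{\rm d}(E-Ts_{\rm m})=\vartheta-s_{\rm m}\,{\rm d}T .
\]
Subtracting eq.~(\ref{dM}) gives
\begin{equation}
{\rm d}(E-Ts_{\rm m}-\Phi_{\rm eq})=(s'-s_{\rm m})\,{\rm d}T .
\end{equation}
The functional in parentheses on the left is therefore unchanged by $A\to cA$
at fixed $T$. It is also homogeneous of degree $2n$ in $A$. Hence it vanishes
identically, and $s'=s_{\rm m}$. This proves the second main result.

{\em Equilibrium limit}: For every $\Phi$, and so at every order of the exact
skeleton expansion,
\begin{equation}
s_0+s_{\rm m}=-\partial\Omega/\partial T
\label{exact}
\end{equation}
in thermal equilibrium.

\subsection{Entropy production}

The entropy $s_0$ is not suited to an $H$-theorem once memory is kept. At $h=0$
its production is $-\partial_\mu s_{\rm m}^\mu$, which is linear in the
gradients and has no definite sign. Equation (\ref{balance}) has no such term,
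nor any term linear in $h$.

Appendix~\ref{app:bound} makes this quantitative. Let $\Phi$ be a finite sum of
diagrams, and let $\lambda$ measure the logarithmic gradients of $G^\lessgtr$.
For states obeying the uniform bounds stated there,
\begin{equation}
|R_{\rm mem}|\leq c_1\lambda\|h\|^2,
\label{bound}
\end{equation}
where $\|h\|$ is a weighted $L^2$ norm at the point $X$ and contains no
derivative of $h$. Equations (\ref{balance}) and (\ref{bound}) give the
following statement.

{\em $H$-theorem for a general $\Phi$}: Wherever the local production satisfies
$R_{\rm loc}\geq c_0\|h\|^2$, we have
\begin{equation}
\partial_\mu(s_0^\mu+s_{\rm m}^\mu)\geq(c_0-c_1\lambda)\|h\|^2,
\end{equation}
which is nonnegative for $\lambda\leq c_0/c_1$.

Note that the allowed gradient does not shrink as local equilibrium is
approached. The hypothesis concerns the local collision integral only. We do
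not claim it for every $\Phi$ and every state, but Appendix~\ref{app:bound}
verifies it on a class of states for every finite $\Phi$ containing the
second-order diagrams.

\subsection{Ladder and ring sums}

For two infinite sums the hypothesis can be dispensed with. They are the ladder
sum for a contact potential and the ring sum for any potential with
$V_{\bm q}\neq0$. Apart from first-order diagrams, both have the form
\begin{equation}
\Phi=\kappa\sum_{n\geq2}\frac1n{\rm Tr}(-iV\check\tau_3\check\Pi)^n ,
\end{equation}
where $\check\tau_3$ is the third Pauli matrix and $\check\Pi$ is a product of
two lines joining the same points. With $q=(\omega,{\bm q})$, its off-diagonal
elements are $\Pi^\lessgtr(q)=\int_p\pi^\lessgtr(q,p)$. Up to a positive spin
factor,
\begin{align*}
\pi^\lessgtr&=G^\lessgtr(p)\,G^\lessgtr(q-p),&\kappa&=1&&\text{(ladder)},\\
\pi^\lessgtr&=G^\lessgtr(p+q)\,G^\gtrless(p),&\kappa&=\tfrac12&&\text{(ring)}.
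\end{align*}
These expressions have no gradient corrections, because the two lines share
their midpoint.

The off-diagonal variation of $\Phi$ is
$\kappa\int{\rm d}^4X\int_q({\cal T}^>\delta\Pi^<+{\cal T}^<\delta\Pi^>)$. Here
${\cal T}^\lessgtr={\cal T}^{\rm R}\otimes\Pi^\lessgtr\otimes{\cal T}^{\rm A}$,
and ${\cal T}^{\rm R}$ is the inverse of $V^{-1}-\Pi^{\rm R}$ under the
convolution $\otimes$.~\cite{KB62,SvL13} Put $\xi=\ln(\pi^>/\pi^<)$ and
$\bar\xi=\ln(\Pi^>/\Pi^<)$. The variation $\delta G^<=xG^<$,
$\delta G^>=-xG^>$ induces $\delta\pi^<=\xi\pi^<$, $\delta\pi^>=-\xi\pi^>$.
Writing $\xi=(\xi-\bar\xi)+\bar\xi$, we find
\begin{equation}
\int_px\,{\cal C}=\kappa\int_q\bigl[{\cal T}^<\Pi^>D^>+{\cal T}^>\Pi^<D^<
+\bar\xi\,({\cal T}^<\Pi^>-{\cal T}^>\Pi^<)\bigr],
\label{xC}
\end{equation}
with
\begin{equation}
D^>=\int_p\frac{\pi^>}{\Pi^>}(\xi-\bar\xi),\qquad
D^<=\int_p\frac{\pi^<}{\Pi^<}(\bar\xi-\xi).
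\end{equation}
These are the two relative entropies between the probability distributions
$\pi^>/\Pi^>$ and $\pi^</\Pi^<$. Hence $D^\lessgtr\geq0$.

To first order, $F\otimes H=FH+\frac i2\{F,H\}$. A function has zero bracket
with its reciprocal, so
${\cal T}^{\rm R}=(V^{-1}-\Pi^{\rm R})^{-1}\equiv|{\cal T}|{\rm e}^{i\chi}$ has
no first-order correction. Expanding the triple product gives
\begin{equation}
{\cal T}^\lessgtr=|{\cal T}|^2\Pi^\lessgtr-|{\cal T}|^2\{\chi,\Pi^\lessgtr\}
-\tfrac12\Pi^\lessgtr\{\chi,|{\cal T}|^2\}
=|{\cal T}|^2\Pi^\lessgtr(1-\Theta^\lessgtr),
\end{equation}
where $\Theta^\lessgtr\equiv\{\chi,\ln(|{\cal T}|\Pi^\lessgtr)\}$.

Let $\gamma=\Pi^>-\Pi^<$ and $N=({\rm e}^{\bar\xi}-1)^{-1}$, and let
$\sigma_{\rm B}$ be the bosonic function $\sigma$ evaluated at $N$. From
${\rm Im}(1/{\cal T}^{\rm R})=\gamma/2$ we get
$|{\cal T}|^2\gamma^2=4\sin^2\chi$. Also $\Pi^<\Pi^>=\gamma^2N(1+N)$ and
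${\rm d}N=-N(1+N)\,{\rm d}\bar\xi$. The last term in the square bracket of
eq.~(\ref{xC}) is therefore
\[
\bar\xi\,|{\cal T}|^2\Pi^<\Pi^>\{\chi,\bar\xi\}
=-4\sin^2\!\chi\,\{\chi,\sigma_{\rm B}\}=-\{2\chi-\sin2\chi,\sigma_{\rm B}\}.
\]
Its contribution to eq.~(\ref{xC}) is $-\partial_\mu\tilde s_{\rm m}^\mu$, with
\begin{equation}
\tilde s_{\rm m}^\mu=4\kappa\int_q\sigma_{\rm B}\sin^2\!\chi\,
\frac{\partial\chi}{\partial q_\mu}.
\label{sB}
\end{equation}
The logarithmic singularity of $\sigma_{\rm B}$ at $\bar\xi=0$ is harmless,
since $\sin^2\chi$ vanishes there quadratically. We have thus proved the
following.

{\em $H$-theorem for ladder and ring sums}: At any coupling and any distance
from equilibrium,
\begin{equation}
\partial_\mu(s_0^\mu+\tilde s_{\rm m}^\mu)
=\kappa\int_q|{\cal T}|^2\Pi^<\Pi^>\bigl[(1-\Theta^<)D^>+(1-\Theta^>)D^<\bigr].
\label{HT}
\end{equation}
The right-hand side is nonnegative wherever $\Theta^\lessgtr\leq1$ for all $q$.

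The condition says that the memory corrections do not make the rates
${\cal T}^\lessgtr$ negative. Its typical term is the collision delay
$\partial_\omega\chi$ times a relative rate of change, which has to be small
for the gradient expansion to apply at all.

In local equilibrium $\xi$ does not depend on $p$, so $D^\lessgtr=0$. The
uniqueness shown below eq.~(\ref{le}) then gives
$\tilde s_{\rm m}^\mu=s_{\rm m}^\mu$ on these states, and eq.~(\ref{exact})
applies to $\tilde s_{\rm m}$ as well. In equilibrium eq.~(\ref{sB}) is the
known entropy of collective modes,~\cite{Riedel68,CP75,VB98} written in the
generalized Beth-Uhlenbeck form.~\cite{BRB25}

The third order provides a direct check of eq.~(\ref{sm}). Let the interaction
at time $t_1$ be alone on its branch, and put $\tau_1=t_1-t_2$,
$\tau_2=t_3-t_1$ and $\tau_3=t_2-t_3$. Then
$(z_{\rm c}-\bar z)^0=(\tau_1-\tau_2)/12$. The cut pairs with relative times
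$\tau_1$ and $\tau_2$ have $\zeta^0=\tau_3/4$ and $-\tau_3/4$, respectively.
Each $\tau$ acts as $-i\partial_\omega$ on its pair. Summing over labelings, we
obtain
\begin{equation}
s_{\rm m}^{(3)}=-\kappa\int_qV^3\Pi^<\Pi^>
\Bigl[\tfrac16(\partial_\omega\bar\xi)
+\tfrac14(2\bar\xi+D^>-D^<)\,\partial_\omega\Bigr](\Pi^>+\Pi^<).
\end{equation}
In equilibrium we insert $\Pi^<=\gamma N$ and integrate the term containing
$\partial_\omega\gamma$ by parts. The result is
$-(\kappa/6)\int_qV^3\gamma^3\partial_TN$. Equation (\ref{sB}) gives the same
value, since $\chi\simeq-V\gamma/2$ modulo $\pi$.

For spinless bosons with a contact potential, the complete third order consists
of the particle-particle triangle and the particle-hole triangle, the latter
with $V\to2V$. Hence
\begin{equation}
s'^{(3)}=-\frac{V^3}6\int_q\bigl(\gamma_{\rm pp}^3\,\partial_TN_{\rm pp}
+4\gamma_{\rm ph}^3\,\partial_TN_{\rm ph}\bigr).
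\end{equation}
Both $\gamma$ and $\partial_TN$ have the sign of $\bar\xi$, so the integral is
strictly positive. Thus $s_0$ misses a nonzero term at third order, as Carneiro
and Pethick found for fermions. The regularity of the third-order Matsubara
sum, shown in ref.~\onlinecite{Kita06}, does not imply $s'=0$.

\section{\label{sec:sum}Summary}

We have obtained the entropy current of the first-order transport equation for
an arbitrary set of skeleton diagrams. Its memory part is eq.~(\ref{sm}). The
total current obeys the balance equation (\ref{balance}) at any distance from
equilibrium, and its density is the thermodynamic entropy in equilibrium. For
the ladder and ring sums, eq.~(\ref{HT}) expresses the production with memory
as a weighted sum of relative entropies. Unlike $s_0$, the memory entropy
contains the interaction explicitly. Appendix~\ref{app:nogo} shows that this
cannot be avoided.

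The scope of these results should be kept in mind. The general statements hold
order by order, and we have not studied the convergence of the skeleton series
or the existence of solutions. For a general $\Phi$ the positivity of
$R_{\rm loc}$ is a hypothesis. Finally, like those of refs.~\onlinecite{IKV00}
and \onlinecite{Kita06}, our $H$-theorems refer to eq.~(\ref{transport}). The
second-order gradient terms omitted there can affect the entropy
production,~\cite{IKV03} so the unexpanded Dyson equation needs a separate
analysis.

\appendix

\section{\label{app:bound}Bound on the memory term}

Let $\Phi$ be a finite sum and put $K=G^<+G^>$. We consider a set of states
satisfying the following conditions with common constants.

(a) The functions $K(X,\cdot)$ form a bounded set of Schwartz functions.

(b) The quantities $a$, $b$ and $h$ are bounded, and each $p$-derivative of $h$
is polynomially bounded.

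(c) $\partial_\mu\ln G^\lessgtr=\lambda v_\mu^\lessgtr$, where
$|v_\mu^\lessgtr|\leq\rho(p)$ for a polynomial $\rho\geq1$, and each
$p$-derivative of $v_\mu^\lessgtr$ is polynomially bounded.

The norm in eq.~(\ref{bound}) is defined by $\|h\|^2=\int_p\rho Kh^2$.

By eq.~(\ref{trap}) it suffices to bound, for $0\leq\alpha\leq1$,
\[
f'''(\alpha)=\bigl\langle\hat h^2{\rm e}^{\alpha\hat h}
\bigl[\hat h(P+\alpha Q)+3Q\bigr]\bigr\rangle .
\]
Expand the sums over lines. In each of the finitely many terms, the factor
$\hat h^2$ marks two cut lines $l$ and $l'$, possibly equal. Each term contains
exactly one derivative with respect to $X$, which gives the factor $\lambda$,
and at most one position factor $\zeta$.

A line in position space is bounded by the integral of the modulus of its
Wigner transform. Leave aside the factor $\lambda$. If $l=l'$, the marked line
is bounded by a constant times $\|h\|^2$. If $l\neq l'$, each marked line is
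bounded by a constant times $\int_p\rho K|h|$, and hence times $\|h\|$ by the
Schwarz inequality.

Because the diagram is a skeleton, it stays connected without the marked lines.
Choose a spanning tree of the remainder that contains all the interaction
lines. The particle lines outside the tree are bounded. The factor $|\zeta|$ is
at most the sum of the lengths of the tree edges. Each tree edge is integrable
together with its first moment, so the position integrals converge uniformly.
This proves eq.~(\ref{bound}).

The same argument applies to
$R_{\rm loc}=\frac12\int_0^1\langle\hat h^2{\rm e}^{\alpha\hat h}\rangle{\rm d}\alpha$.
Writing $V=g\hat V$, the part of order $n$ is bounded by a constant times
$|g|^n\|h\|^2$.

We can now give a class of states on which $R_{\rm loc}\geq c_0\|h\|^2$. Suppose
that $h$ vanishes outside a fixed bounded region ${\cal B}$ of $p$-space, and
that $K$ is uniformly bounded away from zero on bounded sets. Suppose also that
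$\hat V_{\bm q}\pm\hat V_{{\bm q}'}$ is not identically zero. The two
second-order diagrams give
\[
R_{\rm loc}^{(2)}=\frac18\int_{p_1\cdots p_4}(2\pi)^4\delta(p_1+p_2-p_3-p_4)
|V_{{\bm p}_1-{\bm p}_3}\pm V_{{\bm p}_1-{\bm p}_4}|^2
G_1^<G_2^<G_3^>G_4^>\,\hat h({\rm e}^{\hat h}-1),
\]
with $\hat h=h_1+h_2-h_3-h_4$. The integrand is nonnegative, so we may restrict
the integration. Take $p_1\in{\cal B}$, and take the two momentum transfers in
fixed small sets where the matrix element is bounded away from zero. Take
$\varepsilon_3$ and $\varepsilon_4$ in a fixed interval so high that $p_2$,
$p_3$ and $p_4$ lie outside ${\cal B}$. There $\hat h=h_1$ and the weight is
bounded below. Since $h({\rm e}^h-1)\geq{\rm e}^{-|h|}h^2$, we obtain
$R_{\rm loc}^{(2)}\geq c\,g^2\|h\|^2$ with $c>0$. This dominates the higher
orders for small $g$. The threshold for $g$ depends on the bounds imposed on
the states.

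\section{\label{app:nogo}Equal Green's functions with unequal entropies}

We show that no formula can give the exact entropy of all systems with two-body
interactions in terms of $T$, $\mu$, the one-body Hamiltonian, $G$ and $\Sigma$
at that temperature.

Place spinless fermions on a ring of six sites with $\mu=0$, and put
$S_i=2n_i-1$. For $J>0$ consider
\[
H=-J\sum_{\langle ij\rangle}S_iS_j
=-4J\sum_{\langle ij\rangle}n_in_j+6J\sum_in_i-9J .
\]
In model I the bonds join sites at distances $1$ and $3$, and form the complete
bipartite graph. In model II they join sites at distances $2$ and $3$, and form
a triangular prism. Both models are translation invariant, have three bonds per
site, and have the same one-body term.

Let $m_i\in\{\pm1,\pm3\}$ be the sum of $S_j$ over the neighbors of $i$. Every
$n_i$ is conserved, and adding a particle at $i$ costs the energy $-2Jm_i$.
With a bar denoting the thermal average, the spectral function is
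\[
A_{ij}(\varepsilon)=2\pi\delta_{ij}\,\overline{\delta(\varepsilon+2Jm_i)} .
\]
By the symmetry $S\to-S$, it is fixed by the probability $r$ that $|m_i|=3$.
The average of $S_i$ for given values of the other sites is
$\tanh(\beta Jm_i)$, with $\beta=1/T$.~\cite{Callen63} Hence
\[
\overline H=-3J\bigl[(1-r)\tanh\beta J+3r\tanh3\beta J\bigr],
\]
which is strictly monotonic in $r$. If the two models have equal energies at
some temperature, they therefore have the same $G$ there. By the Dyson equation
they also have the same $\Sigma$.

Put $u={\rm e}^{-2\beta J}$ and write the partition functions as
$Z=2{\rm e}^{9\beta J}F(u)$. Counting the bonds with $S_iS_j=-1$ gives
\begin{align*}
F_{\rm I}&=1+6u^3+9u^4+9u^5+6u^6+u^9,\\
F_{\rm II}&=1+7u^3+9u^4+6u^5+6u^6+3u^7=F_{\rm I}+u^3(1-u^2)^3 .
\end{align*}
Thus $\ln(Z_{\rm II}/Z_{\rm I})$ is positive for $0<\beta<\infty$ and tends to
zero at both ends. It has a maximum at some finite $\beta_*>0$. This maximum is
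at least $\ln(52/51)$, the value at $u=1/2$. At $\beta_*$ the derivative
vanishes, so the two energies are equal, and so are $G$ and $\Sigma$. The
entropies ${\cal S}=\ln Z+\beta\overline H$ nevertheless differ by
\begin{equation}
{\cal S}_{\rm II}-{\cal S}_{\rm I}
=\ln\frac{Z_{\rm II}}{Z_{\rm I}}\Big|_{\beta_*}\geq\ln\frac{52}{51}.
\end{equation}
Taking many independent rings makes the difference extensive.

\end{document}
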